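\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\an}{\mathrm{an}}
\newcommand{\Sd}{S_{\mathrm{disc}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sM}{\mathscr{M}}

\title{Points of minimal degree and the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mehmeti's smoothness criterion for the Hasse principle over the function field of a curve over a complete discretely valued field. The original proof goes through regular models of the curve and Bosch's theorem on formal fibers. We replace both by a dimension count at a rigid point of minimal degree, which needs only Riemann's inequality and the open mapping theorem. The residue field is arbitrary.
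\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{History}
Let $k$ be a complete discretely valued field, and $F$ the function field of a normal irreducible projective $k$-curve $C$. Write $\overline{\Omega}$ for the set of non-trivial rank~1 valuations of $F$ whose restriction to $k$ is the given valuation or the trivial one, and $\Omega\subseteq\overline{\Omega}$ for the discrete ones. Following the work of Harbater, Hartmann and Krashen on field patching (\cite{hhk}), Colliot-Th\'el\`ene, Parimala and Suresh conjectured that, for $p$-adic $k$, projective homogeneous $F$-varieties satisfy the Hasse principle with respect to the completions $F_v$, $v\in\Omega$. They proved it for quadrics in odd residue characteristic (\cite{ctps}). Gille and Parimala (\cite{gp}) have since treated twisted flag varieties, outside of some small residue characteristics.

For the larger set $\overline{\Omega}$, there is a general theorem. An action of an $F$-group $G$ on an $F$-variety $X$ is called \emph{strongly transitive} if $G(L)$ has at most one orbit in $X(L)$ for every field $L\supseteq F$. A \emph{rational} group is one which is connected and rational as an $F$-variety.

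\begin{thm}[{Mehmeti, \cite[Cor.~3.18]{meh19}}]\label{patching}
Let $X/F$ be a smooth variety with a strongly transitive action of a rational linear algebraic group. If $X(F_v)\neq\emptyset$ for every $v\in\overline{\Omega}$, then $X(F)\neq\emptyset$.
\end{thm}

One is thus led to ask which varieties satisfy
\begin{equation}\label{rel}
X(F_v)\neq\emptyset\ \ \forall v\in\Omega\quad\Longrightarrow\quad X(F_v)\neq\emptyset\ \ \forall v\in\overline{\Omega}.
\end{equation}
The main theorem of \cite{meh22} establishes \eqref{rel} for varieties having smooth proper models over suitable open subsets of the Berkovich curve $C^{\an}$. Its proof, the only one known to us, rests on three substantial results: the correspondence between normal models of $C$ and finite sets of type~2 points, resolution of singularities for arithmetic surfaces (\cite{lip}), and Bosch's description of the functions bounded by $1$ on a formal fiber (\cite{bosch}). Regular models also underlie the related comparison theorems of Harbater, Hartmann, Karemaker and Pop (\cite{hhkp}) and, for quadratic forms, of Becher, Grimm and Gupta (\cite{bgg}). We prove the theorem of \cite{meh22} without any of these three results.

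\subsection*{An approach by minimal degree}
The points of $C^{\an}$ correspond to the elements of $\overline{\Omega}$; let $\Sd\subseteq C^{\an}$ correspond to $\Omega$. For $V\subseteq C^{\an}$ open, $\cO^{\circ}(V)$ is the ring of analytic functions on $V$ bounded by~$1$.

A smooth proper scheme over a complete rank~1 valuation ring has a point over the fraction field exactly when it has one over the residue field. So, given $x\notin\Sd$, we look for a nearby point $y\in\Sd$ and an embedding of residue fields $\widetilde{\cH(y)}\hookrightarrow\widetilde{\cH(x)}$ compatible with the equations of the model. When $\widetilde{k}$ is infinite, \emph{any rigid point of minimal degree in a small connected neighborhood $V$ of $x$ will do}. Indeed, by minimality, rational functions of degree less than $\deg y$ have no zeros on $V$. By a dimension count, their quotients take all possible values at $y$. Such a quotient, if not constant, omits on $V$ every value in $k$, and this prevents its absolute value from crossing~$1$. Hence $\cO^{\circ}(V)\to\cH(y)^{\circ}$ is onto, which gives the embedding. A finite residue field is made infinite by adjoining a variable.

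The use of an element of minimal degree in a disc is classical on the affine line: it is the principle behind MacLane's key polynomials (\cite{mac}) and the minimal pairs of Alexandru, Popescu and Zaharescu (\cite{apz}). The dimension count, which lets us apply it in any genus, is the linear version of Thue's pigeonhole lemma. The passage to residue fields by properness and Hensel's lemma, and the deduction of the global statements from a local one, are as in \cite{meh22}. For the replacement of places by discrete ones in higher dimension, up to a purely inseparable extension, see \cite{kk}.

\subsection*{Main statements}
We denote by $\sM$ the sheaf of meromorphic functions on $C^{\an}$. For models over $\cO^{\circ}(U)$, see Definition~\ref{model}. The following is \cite[Thm.~0.4]{meh22}.

\begin{thm}[Corollary \ref{part1}, Proposition \ref{part2}]\label{main}
Suppose $C$ is smooth. Let $X$ be a smooth proper $F$-variety which has an $F_v$-point for every $v\in\Omega$.
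\begin{enumerate}
\item Each $z\in\Sd$ has an affinoid neighborhood $V_z$ with $X(\sM(V_z))\neq\emptyset$. Choose one for each $z$ in a finite set $Q\subseteq\Sd$, and let $U$ be the complement of their union. If $X$ admits a smooth proper model over $\cO^{\circ}(U)$, then it has an $F_v$-point for every $v\in\overline{\Omega}$.
\item One can construct from $X$ a finite family $B_1,\dots,B_n$ of open virtual discs and open virtual annuli in $C^{\an}$ with the following property. If $X$ admits a smooth proper model over each $\cO^{\circ}(B_i)$, then it has an $F_v$-point for every $v\in\overline{\Omega}$.
\end{enumerate}
Under the hypothesis of either (1) or (2), $X(F)\neq\emptyset$ as soon as a rational linear algebraic group over $F$ acts strongly transitively on $X$.
\end{thm}

Both parts follow from a local statement, valid for any open set.

\begin{thm}[Corollary \ref{local}]
Let $X/F$ be a variety with a smooth proper model over $\cO^{\circ}(U)$, where $U\subseteq C^{\an}$ is open. If $X$ has points over the completions of $F$ at all points of $U\cap\Sd$, then it has points over the completions at all points of $U$.
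\end{thm}

Two further results are quoted, at the same places as in \cite{meh22}. The existence of triangulations serves only to make the $B_i$ virtual discs and annuli, and Theorem~\ref{patching} serves only for the last sentence of Theorem~\ref{main}. Neither enters the proof of the local statement or of part~(1).

\subsection*{Structure of the manuscript}
Section~\ref{s1} lists the standard facts we need. Section~\ref{s2} studies rigid points of minimal degree; its main result is Proposition~\ref{key}. In Section~\ref{s3}, we deduce the two theorems above.

\section{Preliminaries and Conventions}\label{s1}

\subsection{Preliminaries}
The valuation ring of a valued field $K$ is denoted by $K^{\circ}$, and its residue field by $\widetilde{K}$. We keep the notation $k$, $C$, $F$ of the introduction. The curve $C$ is normal; it needs to be smooth only in Remark~\ref{triang}.

\subsubsection{Points of the analytic curve}\label{points}
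The space $C^{\an}$ is compact, Hausdorff and locally connected. Its rigid points, that is, the closed points of $C$, are dense, and every point has a basis of affinoid neighborhoods (\cite[Ch.~2 and 3]{ber90}). For $x\in C^{\an}$, let $\cO_x$ be the analytic local ring, $\cH(x)$ the completed residue field, and $F_x$ the completion of $F$ at the corresponding element of $\overline{\Omega}$.
\begin{itemize}
\item If $x$ is rigid, then $\cO_x$ is a Henselian discrete valuation ring, and $F_x$ is the completion of $\sM_x=\operatorname{Frac}\cO_x$. The residue field of $F_x$ is $\cH(x)$. We set $\deg x:=[\cH(x):k]$.
\item If $x$ is not rigid, then $\cO_x=\sM_x$ is a Henselian valued field with completion $\cH(x)=F_x$. For an open set or affinoid domain $V$ containing $x$, evaluation at $x$ is an $F$-morphism $\sM(V)\to F_x$.
\end{itemize}
For the Henselian property, see \cite[Thms.~2.1.5 and 2.3.3]{ber93}. Thus $x\in\Sd$ if and only if $\cH(x)$ is discretely valued. Rigid points and type~2 points are in $\Sd$.

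\subsubsection{The open mapping theorem}\label{open}
Let $V\subseteq C^{\an}$ be open and connected, and $f\in\cO(V)$. Then the map $f\colon V\to\mathbb{A}^{1,\an}_k$ is constant or open. Indeed, a non-constant $f$ is flat and quasi-finite, and such morphisms are open (\cite[Prop.~3.2.7]{ber93}).

\subsubsection{Schemes over valued fields}\label{schemes}
Let $K$ be a rank~1 valued field, $R\to K^{\circ}$ a ring morphism, and $\cX$ an $R$-scheme.
\begin{enumerate}
\item[(a)] If $\cX$ is proper and $\cX(K)\neq\emptyset$, then $\cX(\widetilde{K})\neq\emptyset$ (valuative criterion).
\item[(b)] If $\cX$ is smooth, $K$ is complete and $\cX(\widetilde{K})\neq\emptyset$, then $\cX(K)\neq\emptyset$ (Hensel's lemma, \cite[18.5.17]{ega}).
\item[(c)] If $K$ is Henselian, a smooth $K$-variety with a point over the completion of $K$ has a $K$-point (implicit function theorem, \cite[Prop.~3.5.2]{ggmb}).
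\end{enumerate}

\subsection{Notations and conventions}
Let $t$ be a uniformizer of $k$. Choose a closed point $P$ of $C$, and put
\[
\delta:=\deg P,\qquad g:=\dim_k H^1(C,\cO_C),\qquad N:=2(g+\delta).
\]
Riemann's inequality (\cite[Sect.~7.3]{liu}) reads
\begin{equation}\label{riemann}
\dim_k H^0(C,\cO_C(nP))\geqslant n\delta+1-g .
\end{equation}
We denote by $T$ the coordinate on $\mathbb{A}^{1,\an}_k$ and, for $r>0$, by $\eta_r$ the point $\sum a_iT^i\mapsto\max|a_i|r^i$.

If $U\subseteq C^{\an}$ is open and $x\in U$, then $F_x$, $\cH(x)$, $\cH(x)^{\circ}$ and $\widetilde{\cH(x)}$ are naturally $\cO^{\circ}(U)$-algebras. Points of an $\cO^{\circ}(U)$-scheme with values in these rings are always taken with respect to this structure.

\begin{defn}\label{model}
An $\cO^{\circ}(U)$-scheme $\cX$ is a \emph{model} of the $F$-variety $X$ if, for every connected component $V$ of $U$, the schemes $\cX$ and $X$ become isomorphic over $\sM(V)$. In that case, $\cX(F_x)\cong X(F_x)$ for all $x\in U$.
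\end{defn}

In \cite[Def.~1.4]{meh22}, $F$ is required to lie in the ring of fractions of $\cO^{\circ}(U)$, and the two schemes are identified already there. A model in that sense is a model in ours.

\section{Rigid points of minimal degree}\label{s2}

We need two lemmas. The first says that degrees are large near a non-discrete point.

\begin{lm}\label{large}
Every $x\in C^{\an}\setminus\Sd$ has a neighborhood in which all rigid points have degree $>N$.
\end{lm}

\begin{proof}
The value group of $F$ at $x$ is dense in $\mathbb{R}_{>0}$, so there is $h\in F$ such that the open set $\{|t|^{1/N}<|h|<1\}$ contains $x$. Let $y$ be a rigid point of this set, and $e$ the ramification index of $\cH(y)/k$. Then $|t|^{1/N}<|h(y)|\leqslant|t|^{1/e}$, so $\deg y\geqslant e>N$.
\end{proof}

\begin{lm}\label{sign}
Let $V\subseteq C^{\an}$ be open and connected, and $f\in\cO(V)$. Assume that
\begin{enumerate}
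\item[(i)] $f\in\cO^{\circ}(V)$, or
\item[(ii)] $\widetilde{k}$ is infinite and $f(V)$ contains no $k$-rational point.
\end{enumerate}
Then one of the relations $|f|<1$, $|f|=1$, $|f|>1$ holds on the whole of $V$.
\end{lm}

\begin{proof}
We may suppose $f$ is not constant, so that $f(V)$ is open by \ref{open}. The point $\eta_1$ is the limit of the $\eta_r$ as $r$ decreases to $1$. It is also the limit of any sequence in $k^{\circ}$ with pairwise distinct residues, because a non-zero polynomial over $\widetilde{k}$ has finitely many roots. Under either assumption, $\eta_1$ is therefore a limit of points outside $f(V)$. Hence $\eta_1\notin f(V)$.

As $f(V)$ is connected, it remains to see that the sets $\{|T|<1\}$, $\{|T|>1\}$ and $\{|T|=1\}\setminus\{\eta_1\}$ are open. This is clear for the first two. At a point $z$ of the third, the residue of $T$ is non-zero, and it is algebraic over $\widetilde{k}$ since $z\neq\eta_1$. Lift its minimal polynomial to a monic $\phi\in k^{\circ}[T]$. Then $\{|\phi|<1\}$ is a neighborhood of $z$ not containing $\eta_1$. On it $|T|=1$, as $\phi$ is monic and $|\phi(0)|=1$.
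\end{proof}

\begin{prop}\label{key}
Suppose $\widetilde{k}$ is infinite. Let $V\subseteq C^{\an}$ be open and connected, and let $y$ have minimal degree among the rigid points of $V$. If $\deg y\geqslant N$, then:
\begin{enumerate}
\item the evaluation map $\cO^{\circ}(V)\to\cH(y)^{\circ}$ is surjective;
\item for every $x\in V$, there is a morphism of $\cO^{\circ}(V)$-algebras $\widetilde{\cH(y)}\to\widetilde{\cH(x)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $d:=\deg y$. Since $\delta<d$, we have $P\notin V$. Let $n$ be the integer with $d-\delta\leqslant n\delta<d$, and $W:=H^0(C,\cO_C(nP))\subseteq\cO(V)$. By \eqref{riemann},
\[
\dim_k W\geqslant d-\delta+1-g>d/2 .
\]
The divisor of zeros of a non-zero element of $W$ has degree at most $n\delta<d$. By minimality of $d$,
\begin{equation}\label{nozero}
\text{a non-zero element of $W$ vanishes nowhere on $V$.}
\end{equation}

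Let $a\in\cH(y)^{\circ}$. As $2\dim_kW>d$, the $k$-linear map
\[
W\oplus W\longrightarrow\cH(y),\qquad (u,w)\longmapsto u(y)-a\,w(y),
\]
has a non-zero element $(u,w)$ in its kernel. If $w$ were $0$, then $u(y)=0$, and $u=0$ by \eqref{nozero}. So $w\neq0$. By \eqref{nozero} again, $f:=u/w$ lies in $\cO(V)$, and $f(y)=a$.

If $f$ takes a value $c\in k$ somewhere on $V$, then $u-cw\in W$ has a zero on $V$. In that case $f$ is constant, by \eqref{nozero}. Otherwise, Lemma~\ref{sign}(ii) applies to $f$. In both cases, $|f(y)|\leqslant1$ implies $f\in\cO^{\circ}(V)$.

(2) By Lemma~\ref{sign}(i), the maps $\cO^{\circ}(V)\to\widetilde{\cH(y)}$ and $\cO^{\circ}(V)\to\widetilde{\cH(x)}$ have the same kernel. By (1), the first one is surjective.
\end{proof}

\begin{ex}
The hypothesis on $\widetilde{k}$ cannot be dropped from Proposition~\ref{key}. Take $C=\mathbb{P}^1_{\mathbb{Q}_p}$ and $P=\infty$, so that $N=2$, and let $V$ be the complement of $\mathbb{P}^1(\mathbb{Q}_p)$. Both ramified and unramified quadratic points have minimal degree in $V$, and there is no morphism $\mathbb{F}_{p^2}\to\mathbb{F}_p$. This is the reason for the base change in the next proof.
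\end{ex}

\section{The smoothness criterion}\label{s3}

From now on, $\widetilde{k}$ is arbitrary. We first prove the local statements.

\begin{thm}\label{residue}
Let $U\subseteq C^{\an}$ be open, and $\cX$ a proper $\cO^{\circ}(U)$-scheme such that $\cX(\cH(y))\neq\emptyset$ for all $y\in U\cap\Sd$. Then $\cX(\widetilde{\cH(x)})\neq\emptyset$ for all $x\in U$.
\end{thm}

\begin{proof}
\emph{Suppose $\widetilde{k}$ is infinite.} For $x\in\Sd$, the conclusion is \ref{schemes}(a). For $x\notin\Sd$, Lemma~\ref{large} gives a connected open neighborhood $V\subseteq U$ of $x$ whose rigid points have degree $>N$. Let $y$ be one of minimal degree. As $y\in\Sd$, we have $\cX(\widetilde{\cH(y)})\neq\emptyset$, and Proposition~\ref{key}(2) gives $\cX(\widetilde{\cH(x)})\neq\emptyset$.

\emph{Suppose $\widetilde{k}$ is finite.} For a complete valued field $K$, let $K'$ be the completion of $K(s)$ for the Gauss norm. It has the same value group as $K$, and residue field $\widetilde{K}(s)$. So $k'$ is complete and discretely valued, with infinite residue field. For $l/k$ finite, $l\otimes_kk'$ is the field $l'$, since $l'/k'$ has the same ramification index and residue degree as $l/k$. Thus $k'/k$ is a regular extension, and $C':=C\times_kk'$ is normal and irreducible.

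Let $p\colon (C')^{\an}\to C^{\an}$ be the projection, and $U':=p^{-1}(U)$. If $y'\in U'$ and $\cH(y')$ is discretely valued, then so is its subfield $\cH(p(y'))$. Hence the pullback of $\cX$ to $\cO^{\circ}(U')$ satisfies the hypothesis of the theorem.

Put $K:=\cH(x)$. The canonical $K$-point of $C$ and the inclusion $k'\subseteq K'$ define a $K'$-point of $C'$, hence a point $x'\in p^{-1}(x)$ with $K\subseteq\cH(x')\subseteq K'$. The first case, applied to $x'$, shows that $\cX(\widetilde{K}(s))\neq\emptyset$. By \ref{schemes}(a) for the $s$-adic valuation, $\cX(\widetilde{K})\neq\emptyset$.
\end{proof}

\begin{cor}\label{local}
Let $U\subseteq C^{\an}$ be open, and $X/F$ a variety with a smooth proper model $\cX$ over $\cO^{\circ}(U)$. If $X(F_y)\neq\emptyset$ for all $y\in U\cap\Sd$, then $X(F_x)\neq\emptyset$ for all $x\in U$.
\end{cor}

\begin{proof}
Let $y\in U\cap\Sd$, so that $\cX(F_y)\neq\emptyset$. If $y$ is not rigid, $F_y=\cH(y)$. If $y$ is rigid, $\cO^{\circ}(U)$ maps to the valuation ring of $F_y$, whose residue field is $\cH(y)$, and \ref{schemes}(a) applies. In both cases, $\cX(\cH(y))\neq\emptyset$.

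Now let $x\in U\setminus\Sd$. By Theorem~\ref{residue} and \ref{schemes}(b), $\cX$ has a point over $\cH(x)=F_x$.
\end{proof}

We turn to the global statements. For the rest of the section, $X$ is a smooth proper $F$-variety with $X(F_z)\neq\emptyset$ for all $z\in\Sd$. The next lemma is well known (\emph{cf.} \cite[Cor.~3.17]{meh19}).

\begin{lm}\label{spread}
Let $z\in\Sd$. Then $X(\sM(V))\neq\emptyset$ for every small enough open or affinoid neighborhood $V$ of $z$. For any $V$ with this property, $X(F_x)\neq\emptyset$ for all $x\in V$.
\end{lm}

\begin{proof}
By \ref{points} and \ref{schemes}(c), $X(\sM_z)\neq\emptyset$. As $X$ is of finite presentation, a point over $\sM_z$ is defined over a neighborhood of $z$. The second assertion holds by assumption if $x$ is rigid, and by evaluation at $x$ otherwise.
\end{proof}

Fix a finite set $Q\subseteq\Sd$, possibly empty. For $z\in Q$, let $V_z$ be any affinoid neighborhood of $z$ with $X(\sM(V_z))\neq\emptyset$. The set $Z:=\bigcup_{z\in Q}V_z$ is closed in $C^{\an}$.

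\begin{cor}\label{part1}
Let $A\subseteq\Sd$ be finite, and $U:=C^{\an}\setminus(Z\cup A)$. If $X$ admits a smooth proper model over $\cO^{\circ}(U)$, then $X(F_x)\neq\emptyset$ for all $x\in C^{\an}$.
\end{cor}

\begin{proof}
This holds on $A$ by assumption, on $Z$ by Lemma~\ref{spread}, and on $U$ by Corollary~\ref{local}.
\end{proof}

\begin{prop}\label{part2}
Let $S\subseteq\Sd$ be finite. For $s\in S$, let $U_s$ be an open neighborhood of $s$ with $X(\sM(U_s))\neq\emptyset$. Then $\bigcup_{s\in S}U_s$ contains all the connected components of $C^{\an}\setminus S$ except for finitely many, say $B_1,\dots,B_n$. If $X$ admits a smooth proper model over each $\cO^{\circ}(B_i)$, or merely over each $\cO^{\circ}(B_i\setminus Z)$, then $X(F_x)\neq\emptyset$ for all $x\in C^{\an}$.
\end{prop}

\begin{proof}
The components of $C^{\an}\setminus S$ are open and pairwise disjoint, and they cover the compact set $C^{\an}\setminus\bigcup_sU_s$. So only finitely many of them meet it. The conclusion holds on $Z\cup\bigcup_sU_s$ by Lemma~\ref{spread}, and on each $B_i\setminus Z$ by Corollary~\ref{local}. These sets cover $C^{\an}$.
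\end{proof}

\begin{rem}\label{triang}
If $C$ is smooth, then $C^{\an}$ has a \emph{triangulation} by type~2 points (\cite[Thm.~5.1.14]{duc}; see also \cite{ft}). This is a finite set $S$ of such points for which every connected component of $C^{\an}\setminus S$ is an open virtual disc or an open virtual annulus.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Lemma~\ref{spread} together with Corollary~\ref{part1} for $A=\emptyset$. Part (2) is Proposition~\ref{part2}, with $S$ as in Remark~\ref{triang} and the $U_s$ given by Lemma~\ref{spread}. The last assertion then follows from Theorem~\ref{patching}.
\end{proof}

\begin{rem}
Corollary~\ref{part1} and Proposition~\ref{part2} hold for normal $C$. Together with \ref{schemes}(c) and Theorem~\ref{patching}, they therefore also give the slightly more general forms of the theorem stated in \cite[Cor.~2.9 and Prop.~2.12]{meh22}.
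\end{rem}

\end{document}
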